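\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\tr}{tr}

\title[Deletion-contraction for arbitrary edges]
{Chern classes of graph hypersurfaces: deletion-contraction for arbitrary edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

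\begin{document}

\begin{abstract}
Aluffi proved deletion-contraction and edge-doubling formulas for the Chern
classes of graph hypersurfaces, under two technical conditions on the edge.
We remove both conditions. The general formulas contain one correction term,
which satisfies a positivity property and vanishes exactly when an associated
pencil has no vanishing cycles.

More generally, we compute the effect of replacing an edge by an arbitrary
graph. The answer involves only the classes of four graphs attached to each of
the two pieces, and four is the minimum. It determines the classes of all
series-parallel graphs.

We also characterize combinatorially the edges at which the uncorrected
formulas hold, for a class of graphs containing all series-parallel and all
$4$-connected graphs. An example shows that Aluffi's conditions are not
necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

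\subsection{}
Let $\Gamma$ be a graph with $n$ edges. The parametric Feynman integral of
$\Gamma$ is governed by the polynomial
$\Psi_\Gamma=\sum_T\prod_{f\notin T}t_f$, summed over maximal spanning forests,
and by the \emph{graph hypersurface} $X_\Gamma\subseteq\Pbb^{n-1}$ that it
defines. Aluffi and Marcolli \cite{AM1} encode the Chern-Schwartz-MacPherson
(CSM) class of $X_\Gamma$ in a polynomial Feynman rule $C_\Gamma(t)$.

We work over $\Cbb$, and use the following form of their definition. A
constructible function $\alpha$ on $\Abb^m$ is \emph{conic} if it is invariant
under scaling. It then induces a function $\bar\alpha$ on $\Pbb^{m-1}$, and we
set
\[
\br{\alpha}=\alpha(0)+\sum_{i\ge0}t^{i+1}\int h^i\cap\csm(\bar\alpha),
\]
where $h$ is the hyperplane class. A condition inside the bracket stands for the
indicator function of the subset of affine space that it defines. Then
$C_\Gamma=\br{\Psi_\Gamma\ne0}$.

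\subsection{}
Let $e$ be an edge which is neither a bridge nor a loop, and put
\[
F=\Psi_{\Gamma\sm e},\qquad G=\Psi_{\Gamma/e},\qquad\text{so that}\qquad
\Psi_\Gamma=t_eF+G.
\]
The edge is called \emph{regular} if $\deg F>0$. Let $\Gamma_{2e}$ be the graph
in which $e$ is doubled, and let
$C_{X_{\Gamma\sm e}\cap X_{\Gamma/e}}=\br{(F,G)\ne(0,0)}$. The main results of
\cite{A} (Theorems~4.7 and~5.1) are the formulas
\begin{align}
C_\Gamma&=C_{X_{\Gamma\sm e}\cap X_{\Gamma/e}}+(t-1)\,C_{\Gamma\sm e},
\label{dc}\\
C_{\Gamma_{2e}}&=(2t-1)\,C_\Gamma-t(t-1)\,C_{\Gamma\sm e}+C_{\Gamma/e},
\label{dbl}
\end{align}
the second of which had been conjectured in \cite{AM2}. They are proved for
regular edges satisfying two conditions. Condition~I asks that $G$ lie in the
ideal of partial derivatives of $F$. Condition~II concerns the powers of the
ideal of the singular scheme of a blow-up of $X_\Gamma$. Aluffi verifies both for
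edges having a parallel edge, and shows by examples that the formulas can fail.
He also derives \eqref{dc} from two other conditions, I$'$ and II$'$, recalled
in \S\ref{primes}. He asks whether the two pairs of conditions are equivalent,
and what they mean combinatorially.

Condition~I was studied further by Kulkarni, Maxedon and Yeats \cite{KMY}, who
decide it for wheels and verify it for a class of series-parallel graphs. By
itself it does not imply \eqref{dc}; see \cite[Example~4.9]{A}. We are not aware
of a later extension of the formulas.

\subsection{}
Our first result needs neither condition. For $x\in\Abb^{n-1}$ let
\begin{equation}\label{mu}
\mu(x)=\one_{F=0}(x)-\chi\bigl(\Ball\cap\{F+uG=0\}\bigr),
\end{equation}
where $\Ball$ is a small closed ball centered at $x$, and $u\ne0$ is small
with respect to $\Ball$. This is a conic constructible function. Put
$\Delta=\br\mu$.

\begin{theorem}\label{main1}
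For every edge $e$ which is neither a bridge nor a loop,
\begin{align*}
C_\Gamma&=C_{X_{\Gamma\sm e}\cap X_{\Gamma/e}}+(t-1)\,C_{\Gamma\sm e}+t\Delta,\\
C_{\Gamma_{2e}}&=(2t-1)\,C_\Gamma-t(t-1)\,C_{\Gamma\sm e}+C_{\Gamma/e}-t^2\Delta.
\end{align*}
The polynomial $(-1)^{n-1}\Delta(-1-s)$ has nonnegative coefficients in $s$.
The following are equivalent:
\begin{enumerate}
\item[(i)] both \eqref{dc} and \eqref{dbl} hold;
\item[(ii)] one of them holds at one real value $t<-1$;
\item[(iii)] $\mu$ is identically zero.
\end{enumerate}
If $e$ is regular, then Condition~I\/$'$ always holds, and Condition~II\/$'$ is
equivalent to \textup{(i)--(iii)}.
\end{theorem}

\subsection{}
Doubling an edge is a special case of a \emph{$2$-sum}. Given two pairs
$(\Gamma_1,e_1)$ and $(\Gamma_2,e_2)$ as above, form $\Gamma_1\oplus\Gamma_2$ by
identifying $e_1$ with $e_2$ and deleting this edge. Attach to a pair
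$(\Gamma,e)$ the polynomials
\[
A=C_{\Gamma\sm e},\qquad B=C_{\Gamma/e},\qquad U=\br{FG\ne0},\qquad\Delta.
\]
We will see that the last two are also combinations of classes of graphs:
\begin{equation}\label{UD}
\begin{aligned}
t\,U&=(t-1)\,C_\Gamma+tA+(t+1)B-C_{\Gamma_{2e}},\\
t^2\Delta&=(2t-1)\,C_\Gamma-t(t-1)A+B-C_{\Gamma_{2e}}.
\end{aligned}
\end{equation}
The next formula therefore has no non-combinatorial term.

\begin{theorem}\label{main2}
For all pairs $(\Gamma_1,e_1)$, $(\Gamma_2,e_2)$,
\[
C_{\Gamma_1\oplus\Gamma_2}=A_1B_2+B_1A_2+U_1(\Delta_2-B_2)+(\Delta_1-B_1)U_2
+\frac{t-1}{t}\,U_1U_2.
\]
The infinite matrix $(C_{\Gamma_1\oplus\Gamma_2})$, indexed by such pairs, has
rank exactly $4$ over $\Qbb(t)$.
\end{theorem}

In particular, no change of the coefficients in \eqref{dbl} makes it valid for
all edges. Theorem~\ref{main2} leads to rules for $(A,B,U,\Delta)$ under series
and parallel connection (Proposition~\ref{rules}), and these compute $C_\Gamma$
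for every series-parallel graph.

\subsection{}
It remains to say which edges satisfy \eqref{dc} and \eqref{dbl}. This depends
only on the block of $\Gamma$ containing $e$, since the other blocks multiply
every term by the same nonzero polynomial. A \emph{banana} is a graph
consisting of parallel edges joining two vertices.

\begin{theorem}\label{main3}
Let $e$ be an edge of a loopless $2$-connected graph $\Gamma$.
\begin{enumerate}
\item[(a)] If there is an edge $f\ne e$ such that exactly one cycle contains both
$e$ and $f$, then \eqref{dc} and \eqref{dbl} hold.
\item[(b)] The converse is true if $\Gamma$ is obtained by $2$-sums from
polygons, bananas and simple $4$-connected graphs.
\end{enumerate}
\end{theorem}

Part (b) covers the series-parallel graphs. For a $4$-connected graph it says
that the formulas hold if and only if $e$ has a parallel edge. So in almost all
simple graphs they fail at every edge. We also settle the case of wheels. We do
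not obtain a combinatorial criterion for all $3$-connected graphs; for these, the
necessary and sufficient conditions that we prove are geometric
(Theorem~\ref{main1} and Proposition~\ref{crit}).

Finally, in Example~\ref{noI} the formulas hold although Condition~I fails.
Together with Theorem~\ref{main1}, this answers the first question of
\cite[\S6.6]{A}: Conditions I and II are strictly stronger than I$'$ and II$'$.

\subsection{}
Our degeneration extends the one in \cite[\S6]{A}. It is known from work of
Parusi\'nski and Pragacz \cite{PP} and Sch\"urmann \cite{S} that vanishing
cycles measure the failure of transversality formulas for CSM classes, and the
first formula in Theorem~\ref{main1} is in that spirit. What makes $2$-sums
accessible is that the specialization function splits into a sum of products of
functions on the two factors.

This splitting is proved in \S\ref{glue}, which does not involve graphs.
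Theorem~\ref{main1} is proved in \S\ref{delcon}, Theorem~\ref{main2} and the
series-parallel rules in \S\ref{replace}, and Theorem~\ref{main3} in
\S\ref{vanish}.

\section{CSM classes and gluing of pencils}\label{glue}

\subsection{}\label{tools}
We begin by stating the tools. The bracket is linear and invariant under linear
changes of coordinates. By \cite[Theorem~3.6]{AM1} it is multiplicative:
$\br{\alpha\boxtimes\beta}=\br\alpha\br\beta$, where
$(\alpha\boxtimes\beta)(x,y)=\alpha(x)\beta(y)$.

Let $Y_\epsilon=\{P+\epsilon P'=0\}\subseteq\Abb^m$ for polynomials $P,P'$, and
let $\Ball$ be a small closed ball centered at $x$. By L\^e's fibration theorem
\cite{Le},
\[
\sigma(x)=\chi(\Ball\cap Y_\epsilon)
\]
is the same for all sufficiently small $\epsilon\ne0$. It is the Euler
characteristic of the stalk of the nearby cycles, and it is a constructible
function of $x$. A product of two balls of the same radius can be used in place
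of $\Ball$. Indeed, by semialgebraic triviality, shrinking the radius induces a
homotopy equivalence for either kind of neighborhood once $\epsilon$ is small,
and the two systems of neighborhoods are cofinal.

If $P$ and $P'$ are homogeneous of the same positive degree, then
\begin{equation}\label{verdier}
\br\sigma=\br{\one_{Y_\epsilon}}\qquad\text{for small }\epsilon\ne0.
\end{equation}
This is Verdier's specialization theorem \cite[Th\'eor\`eme~5.1]{Ve} for the
projectivized family, together with the equality $\sigma(0)=1$.

On semialgebraic sets $\chi$ will denote the additive (compactly supported)
Euler characteristic. Integration with respect to $\chi$ satisfies Fubini's
theorem \cite{Vi}. If $S$ is a constructible set, then
$\chi(\Ball\cap S)=\one_S(x)$ by the local conic structure of algebraic sets.

We also use standard facts on perverse sheaves \cite[Chapter~5]{Di}. The
constant sheaf on a hypersurface, shifted by its dimension, is perverse.
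Perversity is preserved by the shifted vanishing cycle functor $\phi[-1]$, and
by extension by zero along an affine open embedding. The characteristic cycle of
a nonzero perverse sheaf is effective and nonzero.

\begin{lemma}\label{pos}
Suppose that a conic function $\alpha$ is the stalkwise Euler characteristic of
a nonzero perverse sheaf on $\Abb^m$. Then $\br\alpha(-1-s)$ is a nonzero
polynomial in $s$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
By effectivity, $\alpha$ is a nonempty sum of functions $(-1)^{\dim Y}\Eu_Y$,
where $\Eu$ is the local Euler obstruction. This expression is unique, so the
varieties $Y$ are cones. The cone $\{0\}$ contributes $1$.

Let $k=\dim Y>0$, and let $P_i$ be the polar class of codimension $i$ of
$\Pbb(Y)$. Its degree $p_i$ is nonnegative, and $p_0>0$. The Chern-Mather class
of $\Pbb(Y)$ is $\sum_{i<k}(-1)^i(1+h)^{k-i}\cap P_i$ by \cite{Pi}, and
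$\Eu_Y(0)=\sum_{i<k}(-1)^ip_i$ by \cite{LT}. Hence
$\br{(-1)^k\Eu_Y}=\sum_{i<k}p_i\,(-1-t)^{k-i}$.
\end{proof}

\subsection{}
In this section $(F,G)$ is any pair of nonzero homogeneous polynomials on
$\Abb^m$ with $\deg G=\deg F+1$. Define $\mu$ by \eqref{mu}, and define $\nu$ in
the same way with $F$ and $G$ interchanged. The hypersurface $F+uG=0$ is
preserved by $(x,u)\mapsto(\lambda x,u/\lambda)$, so $\mu$ is conic. Similarly,
$\nu$ is conic.

\begin{lemma}\label{split}
Let $(F_1,G_1)$ and $(F_2,G_2)$ be two pairs in disjoint sets of variables. The
function $\sigma$ of the family $Y_\epsilon=\{G_1F_2+\epsilon F_1G_2=0\}$
satisfies
\[
1-\sigma=\one_{G_1\ne0}\boxtimes\one_{F_2\ne0}
+\one_{G_1=0\ne F_1}\boxtimes\one_{F_2=0\ne G_2}
+\nu_1\boxtimes\one_{F_2G_2\ne0}+\one_{F_1G_1\ne0}\boxtimes\mu_2.
\]
\end{lemma}

\begin{proof}
Fix a point $(x_1,x_2)$ and small balls $\Ball_i$ centered at $x_i$. Put
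\[
\gamma_i=\one_{F_iG_i\ne0}(x_i),\qquad z_i=\one_{F_i=G_i=0}(x_i),\qquad
f_i(r)=\chi(\Ball_i\cap\{G_i=rF_i\})
\]
for $r\in\Pbb^1$, where the equation for $r=\infty$ is $F_i=0$. Then
$f_i(0)=\one_{G_i=0}(x_i)$ and $f_i(\infty)=\one_{F_i=0}(x_i)$. At a point of
$\Ball_i$, the set of $r\in\Cbb^*$ with $G_i=rF_i$ is a single point if
$F_iG_i\ne0$. Otherwise it is empty or all of $\Cbb^*$. Since $\chi(\Cbb^*)=0$,
Fubini's theorem gives
\begin{equation}\label{total}
\int_{\Cbb^*}f_i\,d\chi=\gamma_i.
\end{equation}

Consider the subset of $\Ball_1\times\Ball_2\times\Pbb^1$ defined by $G_1=rF_1$
and $\epsilon G_2=-rF_2$. It projects onto
$Y_\epsilon\cap(\Ball_1\times\Ball_2)$. The fiber is $\Pbb^1$ where all four
polynomials vanish, and a point elsewhere. Projecting to $\Pbb^1$ instead, we
find
\[
\sigma(x_1,x_2)+z_1z_2=\int_{\Pbb^1}f_1(r)\,f_2(-r/\epsilon)\,d\chi.
\]
For small $r\ne0$ the function $f_1$ has the constant value
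$p=f_1(0)-\nu_1(x_1)$. For large finite $r$ the function $f_2$ has the constant
value $q=f_2(\infty)-\mu_2(x_2)$. If $\epsilon$ is small enough, then for each
$r\in\Cbb^*$ either $r$ is small or $r/\epsilon$ is large. Therefore
\[
\bigl(f_1(r)-p\bigr)\bigl(f_2(-r/\epsilon)-q\bigr)=0\qquad
\text{for all }r\in\Cbb^*.
\]
Integrating this identity and using \eqref{total}, we get
\[
\sigma(x_1,x_2)=f_1(0)f_2(0)+f_1(\infty)f_2(\infty)+p\gamma_2+q\gamma_1-z_1z_2.
\]
Thus $\nu_1$ and $\mu_2$ enter $1-\sigma$ as stated. The other terms of
$1-\sigma$ add up to $\one_{F_2\ne0}(x_2)$ if $G_1(x_1)\ne0$, to
$\one_{F_2=0\ne G_2}(x_2)$ if $G_1(x_1)=0\ne F_1(x_1)$, and to $0$ if $z_1=1$.
\end{proof}

\subsection{}
For a pair $(F,G)$ and a new variable $y$, set
\[
A=\br{F\ne0},\quad B=\br{G\ne0},\quad U=\br{FG\ne0},\quad\Delta=\br\mu,\quad
C=\br{yF+G\ne0}.
\]

\begin{theorem}\label{gluing}
For every pair,
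\begin{equation}\label{C}
C=tA+B-U+t\Delta.
\end{equation}
For two pairs in disjoint sets of variables, the polynomial
$\Sigma=\br{G_1F_2+F_1G_2\ne0}$ is given by
\begin{equation}\label{Sigma}
\Sigma=A_1B_2+B_1A_2+U_1(\Delta_2-B_2)+(\Delta_1-B_1)U_2+\frac{t-1}t\,U_1U_2.
\end{equation}
\end{theorem}

\begin{proof}
Rescaling the second set of variables identifies $Y_\epsilon$ with $Y_1$ for
$\epsilon\ne0$. By \eqref{verdier}, Lemma~\ref{split} and multiplicativity,
\begin{equation}\label{raw}
\Sigma=B_1A_2+(A_1-U_1)(B_2-U_2)+\br{\nu_1}\,U_2+U_1\Delta_2.
\end{equation}
The pair $(1,y)$ on $\Abb^1$ has $A=t+1$, $B=U=t$ and $\mu=\nu=0$. Taking it as
the first pair in \eqref{raw} gives \eqref{C}. Taking it as the second pair
gives $C=(t+1)B+t\br\nu$. It follows that $\br\nu=A-B+\Delta-U/t$ for every
pair. Substituting this in \eqref{raw} gives \eqref{Sigma}.
\end{proof}

\section{Deletion-contraction for arbitrary edges}\label{delcon}

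\subsection{}
We now prove Theorem~\ref{main1}. Take $F=\Psi_{\Gamma\sm e}$,
$G=\Psi_{\Gamma/e}$ and $m=n-1$. Then $C=C_\Gamma$ and
$C_{X_{\Gamma\sm e}\cap X_{\Gamma/e}}=A+B-U$, so the first formula is \eqref{C}.

The pair attached to $(\Gamma_{2e},e)$ is $(yF+G,\,yG)$. As in the proof of
\cite[Lemma~2.3]{A}, a change of variable trivializes the corresponding family:
\[
yF+G+uyG=(1+uy)(y'F+G),\qquad y'=\frac{y}{1+uy}.
\]
Hence this pair has $\mu=0$. Its polynomial $U$ is obtained from $C$ by removing
the disjoint sets $\{y=0\ne G\}$ and $\{G=0\ne yF\}$, so it equals
$C-B-t(A-U)$. By \eqref{C}, the four invariants of this pair are
\begin{equation}\label{paredge}
\bigl(C,\ tB,\ (t-1)U+t\Delta,\ 0\bigr).
\end{equation}
Applying \eqref{C} to them gives
$C_{\Gamma_{2e}}=tC+tB-(t-1)U-t\Delta$. Solving this equation and \eqref{C} for
$U$ and $\Delta$ yields \eqref{UD}, which contains the second formula of the
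theorem.

\subsection{}\label{perv}
Let $\Phi=F+uG$ and $\mathcal Y=\{\Phi=0\}\subseteq\Abb^m\times\Abb^1$. The
complex $\mathcal V=\phi_u\Qbb_{\mathcal Y}[m-1]$ is a perverse sheaf on
$\{F=0\}$. Up to shift, its stalks are the reduced cohomology of the sets
appearing in \eqref{mu}, so its Euler characteristic is $(-1)^m\mu$. If
$\mathcal V=0$, then $\mu=0$ and $\Delta=0$. Otherwise, by Lemma~\ref{pos},
$(-1)^m\Delta(-1-s)$ has nonnegative coefficients and is positive for all $s>0$.
This proves the positivity statement and the equivalence of (i)--(iii).

\begin{remark}
If $e$ is regular, rescaling by $u$ identifies the set in \eqref{mu} at $x=0$
with a contractible neighborhood of $0$ in $\{F+G=0\}$. So $\mu(0)=0$, and $t$
divides $\Delta$. This explains why the failure of \eqref{dc} never affects
Euler characteristics, a point raised in \cite[Remark~4.8]{A}.
\end{remark}

\subsection{}\label{det}
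The following notation is used from here on. Let $N=\Gamma\sm e$, let $a,b$ be
the ends of $e$, and write $x_f$ for the variable of an edge $f$ of $N$. Orient
the edges. Let $Z(N)$ be the space of circulations ($1$-cycles) on $N$, and let
$w_f$ be the linear form giving the value of a circulation on $f$. The quadratic
form
\[
M(x)=\sum_f x_fw_f^2
\]
has determinant $F$ in an integral basis of $Z(N)$; see \cite[\S2]{BEK}.

For a $1$-chain $\gamma$ in $N$ put $v(\gamma)=\sum_f\gamma_fx_fw_f$. Choose a
path $\pi$ from $a$ to $b$ in $N$, and let $v=v(\pi)$ and
$\ell=\sum_{f\in\pi}x_f$. Orient $e$ so that $\pi+e$ is a cycle, and add this
cycle to the basis. The corresponding form for $\Gamma$ has matrix
$M_\Gamma=\left(\begin{smallmatrix}M&v\\ v^T&\ell+t_e\end{smallmatrix}\right)$.
For a regular edge we deduce
\begin{equation}\label{adj}
G=\ell F-v^T\adj(M)\,v,\qquad \partial_fF=w_f^T\adj(M)\,w_f.
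\end{equation}

\subsection{}\label{primes}
Let $e$ be regular. Condition~I$'$ states that $G$ vanishes at the singular
points of $\{F=0\}$. Suppose that $F(x)=0\ne G(x)$. By \eqref{adj},
$\adj M(x)\ne0$, so $\adj M(x)=zz^T$ for a nonzero circulation $z$. The partial
derivatives $\partial_fF(x)=z_f^2$ are then not all zero. So I$'$ holds. It
follows also that $\mu$ vanishes outside $\{F=G=0\}$.

Condition~II$'$ states that the function $\sigma$ of the pencil
$t_eF+\epsilon G$ equals $1$ on $\{F=G=0\}$. By Lemma~\ref{split} with
$(F_1,G_1)=(1,t_e)$, on this set we have $1-\sigma=\one_{t_e\ne0}\boxtimes\mu$.
So II$'$ is equivalent to $\mu=0$. This completes the proof of
Theorem~\ref{main1}. \qed

\section{Replacing an edge by a graph}\label{replace}

\subsection{}
A \emph{network} is a connected graph $N$ with two distinct terminals $a,b$.
Adding an edge $e=ab$ produces a pair $(\Gamma,e)$, whose invariants we attach
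to $N$. Sorting spanning forests shows that the parallel and the series
connection of two networks have, respectively,
\[
(F,G)=(G_1F_2+F_1G_2,\ G_1G_2),\qquad (F,G)=(F_1F_2,\ G_1F_2+F_1G_2).
\]
Likewise $\Psi_{\Gamma_1\oplus\Gamma_2}=G_1F_2+F_1G_2$, so the formula of
Theorem~\ref{main2} is \eqref{Sigma}. The rank is computed in \S\ref{rank}.

Put $W=B-U=\br{F=0\ne G}$. A single edge has $(A,B,U,\Delta)=(t+1,t,t,0)$.

\begin{prop}\label{rules}
Let $N_1,N_2$ be networks, and let $\Sigma$ be as in \eqref{Sigma}. Their
parallel connection has
\[
A=\Sigma,\qquad B=B_1B_2,\qquad
U=U_1\Delta_2+\Delta_1U_2+\frac{t-1}tU_1U_2,\qquad \Delta=\Delta_1\Delta_2.
\]
Their series connection has
\begin{gather*}
A=A_1A_2,\qquad B=\Sigma,\qquad W=W_1A_2+A_1W_2,\\
\Delta=A_1\Delta_2+\Delta_1A_2+(\Delta_1-W_1)(\Delta_2-W_2).
\end{gather*}
\end{prop}

\begin{proof}
The values of $A$ and $B$ are clear in both cases.

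\emph{Parallel connection.} The set $\{G=0\ne F\}$ is the disjoint union of
$\{G_1=0\ne F_1\}\times\{G_2\ne0\}$ and $\{G_1\ne0\}\times\{G_2=0\ne F_2\}$.
Hence
\[
A-U=(A_1-U_1)B_2+B_1(A_2-U_2),
\]
which gives $U$. To find $C$, apply \eqref{Sigma} to $N_1$ and to the parallel
connection of $N_2$ with one edge. The invariants of the latter are given by
\eqref{paredge}. With $V_i=(t-1)U_i+t\Delta_i$ we obtain
\[
C=t(A_1-U_1)B_2+B_1(C_2-V_2)+V_1V_2/t.
\]
Here $C_2-V_2=t(A_2-U_2)+B_2$ and $V_1V_2/t=(t-1)U+t\Delta_1\Delta_2$. So
$C=tA+B-U+t\Delta_1\Delta_2$, and \eqref{C} gives $\Delta$.

\emph{Series connection.} Decomposing $\{F=0\ne G\}$ in the same way gives $W$.
For any network put $P=A-W+\Delta$, so that \eqref{C} reads $C=(t+1)W+tP$.

The series connection of $N_2$ with one edge has pair $(F_2,\,G_2+yF_2)$. This
operation multiplies $A$, $W$ and $C$ by $t+1$, and hence also $\Delta$. So its
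four invariants are $((t+1)A_2,\,C_2,\,tP_2,\,(t+1)\Delta_2)$. Apply
\eqref{Sigma} to $N_1$ and this network, and write $B_1=W_1+U_1$. The
coefficient of $U_1$ is $(t+1)(A_2+\Delta_2)-C_2-P_2=0$, and what remains is
\[
C=A_1C_2+(t+1)W_1A_2+t(\Delta_1-W_1)P_2=(t+1)W+tP_1P_2.
\]
Hence $P=P_1P_2$, which is the stated formula for $\Delta$.
\end{proof}

The rule $\Delta=\Delta_1\Delta_2$ is a formula of Thom-Sebastiani type.

\begin{example}\label{polygon}
Consider a polygon whose sides have multiplicities $m_1,\dots,m_k$. By the
parallel rule, a banana with $m$ edges has
\[
A=mt^{m-1}+t(t-1)^{m-1},\qquad B=t^m,\qquad U=t(t-1)^{m-1},\qquad\Delta=0.
\]
The series rule gives $U=U_1P_2+P_1U_2-\frac{t+1}tU_1U_2$. Thus
$Q=P-\frac{t+1}tU$ is multiplicative in series, as is $P$. The class of the
polygon is the invariant $B=W+U$ of the series connection of its sides:
\[
C_\Gamma=\sum_iW_i\prod_{j\ne i}A_j
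+\frac t{t+1}\Bigl(\prod_iP_i-\prod_iQ_i\Bigr).
\]
A double edge has $(A,W,P,Q)=(t^2+t,\,t,\,t^2,\,1)$. For the triangle with
doubled sides we get
\[
3t^3(t+1)^2+\frac{t(t^6-1)}{t+1}=t^6+2t^5+7t^4+2t^3+t^2-t,
\]
the value found by computer in \cite[Example~5.6]{A}.

Two bananas in series have $\Delta=W_1W_2$. For multiplicities $(2,2)$ this is
$t^2$, which accounts for the discrepancies $t^3$ and $t^4$ in
\cite[Examples~4.9 and~5.6]{A}. For $(2,3)$ it is $t^2(2t-1)$. So the
discrepancy need not be a power of $t$.
\end{example}

\subsection{}\label{rank}
The bilinear form \eqref{Sigma} in $(A,B,U,\Delta)$ has determinant $1$. Take the
bananas with $2$, $3$ and $4$ edges, and two double edges in series. At $t=2$
their invariants are
\[
(6,4,2,0),\qquad(14,8,2,0),\qquad(34,16,2,0),\qquad(36,34,10,4).
\]
These vectors are independent, so the matrix in Theorem~\ref{main2} has
rank~$4$. \qed

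\section{Vanishing of the correction term}\label{vanish}

In this section graphs are connected and have no loops, unless they arise by
contraction. We keep the notation of \S\ref{perv} and \S\ref{det}.

\subsection{}
Vanishing of $\Delta$ can be read from the gradient of $\Phi$. Square brackets
denote the direction of a nonzero covector.

\begin{prop}\label{crit}
We have $\Delta\ne0$ if and only if $[d\Phi]\to[du]$ along some sequence in
$\Abb^m\times\Abb^1$ converging to a point $(x,0)$ with $F(x)=0$.
\end{prop}

\begin{proof}
By \S\ref{perv}, $\Delta\ne0$ if and only if $\mathcal V\ne0$. For a perverse
sheaf, the support of the vanishing cycles of a function $u$ is the set of points
of $\{u=0\}$ at which $du$ lies in the support of the characteristic cycle
\cite[Proposition~2.6]{Ma}. For the constant sheaf on the reduced hypersurface
$\mathcal Y$, the projectivization of this support is the total transform of
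$\mathcal Y$ in the blow-up of the Jacobian ideal of $\Phi$; see
\cite[Theorem~2.3]{PP}, where the result is credited to Brian\c con, Maisonobe
and Merle. The total transform consists of the limits of $[d\Phi]$ along
sequences converging to points of $\mathcal Y$.
\end{proof}

\subsection{}
We first use this to produce nonzero corrections. For real $x$, let $K$ be the
real kernel of $M(x)$. A circulation lies in $K$ exactly when $(x_fw_f)_f$ is the
coboundary of a function on the vertices. In that case $v$ is the difference of
the values of this function at the terminals. Call $N$ \emph{obstructed} if, for
some real $x$, the form $v^2|_K$ is not a linear combination of the forms
$w_f^2|_K$.

\begin{lemma}\label{obs}
An obstructed network has $\Delta\ne0$. It remains obstructed when its edges are
replaced by arbitrary networks.
\end{lemma}

\begin{proof}
Let $x$ be as in the definition. Then $k=\dim K>0$, so $F(x)=0$. By \eqref{adj},
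$\Phi=(1+u\ell)\det\bigl(M-\frac u{1+u\ell}v^2\bigr)$. As $M(x)$ is
nondegenerate on a complement of $K$, there is a constant $c\ne0$ with
\[
\Phi(x+\epsilon y,\epsilon u)=c\,\epsilon^k\,\Theta(y,u)+O(\epsilon^{k+1}),
\qquad\Theta(y,u)=\det\bigl((M(y)-uv^2)|_K\bigr),
\]
where $v$ is evaluated at $x$. Consequently every limit of directions
$[d\Theta]$ is a limit of directions $[d\Phi]$ at $(x,0)$.

Let $L$ be the span of $v^2|_K$ and the $w_f^2|_K$. Then $\Theta$ is the
pull-back of $\det|_L$ under a linear surjection. By hypothesis, $u$ is the
pull-back of a linear form on $L$. The space $L$ contains the positive definite
form $\sum w_f^2|_K$, at which the Hessian of $\log\det|_L$ is negative definite.
So $d\log\det$ is a dominant rational map from $L_\Cbb$ to its dual, and its
image is dense. Hence $[du]$ is a limit of directions $[d\Theta]$, and
Proposition~\ref{crit} applies.

Now replace each edge $f$ by a network $N_f$. With unit resistances on $N_f$,
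let $\iota_f$ be the electrical current of total strength $1$ between the
terminals, and let $R_f>0$ be the effective resistance. Give the edges of $N_f$
the weight $x_f/R_f$, and send a circulation $z$ on $N$ to $\sum z_f\iota_f$.
This map sends $K$ into the new kernel and preserves $v$ on $K$. It pulls back
each edge coordinate to a multiple of an edge coordinate. So a linear relation
expressing $v^2$ for the new network would give one for $N$.
\end{proof}

Two edges which are not bridges belong to the same \emph{series class} if they
lie on the same cycles. For distinct edges this means that they form a $2$-edge
cut.

\begin{lemma}\label{series}
Let $H$ be a $2$-edge-connected graph, with loops allowed, having $s\ge1$ series
classes.
\begin{enumerate}
\item[(a)] Each series class is the set of common edges of two (possibly equal)
cycles, which traverse it in the same direction.
\item[(b)] At most $s-1$ vertices of $H$ have degree at least $3$.
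\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be an edge in the class $S$. The bridges of $H\sm f$ are the other
edges of $S$, and each separates the ends of $f$. Double these bridges. By
Menger's theorem the ends of $f$ are now joined by two edge-disjoint paths.
Together with $f$, they give the required cycles of $H$.

(b) The claim holds for a cycle, and $H$ is built from a cycle by adding ears.
An ear forms a new class, and does not merge old classes. It creates at most one
vertex of degree at least $3$, unless its ends are distinct and both had degree
$2$. In that case it creates two. But then the two old edges at one of its ends
cease to form a cut, so the number of classes grows by at least two.
\end{proof}

\begin{lemma}\label{flows}
Suppose that $a$ and $b$ are not adjacent in $N$, and let $H=N-\{a,b\}$. Let $j$
be a real circulation on $N-b$ which is nonzero on every edge at $a$. Let $j'$
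be one on $N-a$ which is nonzero on every edge at $b$. If $j_fj'_f$ vanishes on
the bridges of $H$ and is constant on each series class of $H$, then $N$ is
obstructed.
\end{lemma}

\begin{proof}
Orient the edges at $a$ away from $a$, and those at $b$ towards $b$. Put
$x_f=1/j_f$ at $a$, put $x_f=1/j'_f$ at $b$, and put $x_f=0$ on $H$. Then $K$
contains $j$, $j'$ and all cycles of $H$. The form $v$ equals $1$ on $j$ and
$j'$, and vanishes on the cycles of $H$.

Suppose that $v^2=\sum y_fw_f^2$ on $K$, and pass to bilinear forms. Evaluating
on the cycles of Lemma~\ref{series}(a) gives $\sum_{f\in S}y_f=0$ for every
series class $S$ of $H$. Evaluating on $(j,j')$ then gives
$1=\sum y_fj_fj'_f=0$, a contradiction.
\end{proof}

\begin{prop}\label{four}
If $\Gamma$ is simple and $4$-connected, then $\Gamma\sm e$ is obstructed for
every edge $e$.
\end{prop}

\begin{proof}
The graph $H=\Gamma-\{a,b\}$ is $2$-edge-connected, and $H^+=\Gamma-b$ is
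$3$-edge-connected. We claim that for general $\kappa\in\Rbb^{E(H)}$ there is a
circulation $j$ on $H^+$, nonzero on every edge at $a$, which on each series
class $S$ of $H$ is a multiple of $\kappa|_S$. Granting this, apply it also to
$\Gamma-a$ and $(1/\kappa_f)_f$ to obtain $j'$. Lemma~\ref{flows} then gives the
result.

To prove the claim, it suffices to show for each edge $g$ of $H^+$ at $a$ that
the map
\[
Z(H^+)\longrightarrow\Rbb\oplus\bigoplus_S\Rbb^S/\Rbb\kappa|_S,\qquad
j\longmapsto\bigl(j_g,(j|_S)_S\bigr),
\]
is surjective for general $\kappa$. Indeed, a general combination of the
preimages of $(1,0)$, for the various $g$, is then as required.

Surjectivity is a Zariski open condition on the nonzero vectors $\kappa|_S$, so
we may take these to be coordinate vectors. We must then choose $|S|-1$ edges in
each class $S$ whose forms $w_f$, together with $w_g$, are independent on
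$Z(H^+)$. Rado's theorem \cite[\S11.2]{Ox} states that a finite family of sets
of vectors has an independent transversal if any $r$ of the sets span a space of
dimension at least $r$. Apply it to $\{w_g\}$ and $|S|-1$ copies of each
$\{w_f\}_{f\in S}$. Since $w_g\ne0$, it is enough to show that if $X$ is a union
of $s\ge1$ classes, then $\{w_f\}_{f\in X}$ has rank at least $|X|-s+1$.

This rank is $|X|-k$, where $k$ is the number of components of $H^+\sm X$ which
do not contain $a$. Contract all edges of $H$ outside $X$. The result is a
$2$-edge-connected graph with $s$ series classes. The $k$ components become
vertices of degree at least $3$, because $H^+$ is $3$-edge-connected. By
Lemma~\ref{series}(b), $k\le s-1$, as needed.
\end{proof}

\subsection{}
\emph{Proof of Theorem~\ref{main3}.}
We consider networks in which every edge lies on a path joining the terminals.
Call an edge \emph{solitary} if it lies on exactly one such path. We have to
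compare the existence of a solitary edge with the vanishing of $\Delta$.

For a network with $m$ edges, apply Lemma~\ref{pos} to the extensions by zero of
the shifted constant sheaves on $\{F\ne0\}$ and on $\{F=0\ne G\}$. Together with
\S\ref{perv}, this shows that at $t=-2$
\begin{equation}\label{signs}
(-1)^mA>0,\qquad(-1)^{m-1}W\ge0,\qquad(-1)^m\Delta\ge0.
\end{equation}
Equality holds for $\Delta$ only if $\Delta=0$, and for $W$ only if $G$ vanishes
on $\{F=0\}$. In the latter case $G=\lambda F$ with $\lambda$ linear, because
$F$ is squarefree. Since $G$ is multilinear, $\lambda$ involves only variables of
bridges of $N$. So $G$ vanishes when these variables are set to zero. This means
that the bridges contain a path from $a$ to $b$, and then $N$ is this path.
Conversely, a path has $F=1$ and $W=\Delta=0$.

We argue by induction on $m$. By Tutte's decomposition of $2$-connected graphs
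\cite{Tu}, one of the following four cases occurs. In the setting of (b), the
smaller networks belong to the same class, and the graph $\Gamma_0$ below is
$4$-connected.

\emph{$N$ is a single edge.} This edge is solitary, and $\Delta=0$.

\emph{$N$ is the parallel connection of $N_1$ and $N_2$.} Then $N$ has a solitary
edge if and only if some $N_i$ has one. By Proposition~\ref{rules}, $\Delta=0$
if and only if some $\Delta_i=0$.

\emph{$N$ is the series connection of $N_1$ and $N_2$.} Then $N$ has a solitary
edge if and only if one of the $N_i$ is a path and the other has a solitary
edge. By Proposition~\ref{rules} and \eqref{signs}, $\Delta=0$ if and only if
$\Delta_1=\Delta_2=0$ and $W_1W_2=0$. That is, one of the $N_i$ is a path and
the other has zero correction term.

\emph{$N$ arises from $\Gamma_0\sm e$, with $\Gamma_0$ simple and $3$-connected,
by replacing edges with networks.} The graph $\Gamma_0$ stays $2$-connected when
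any edge is deleted, so any two of its edges lie on at least two common cycles.
Thus $N$ has no solitary edge. If $\Gamma_0$ is $4$-connected, then $\Delta\ne0$
by Proposition~\ref{four} and Lemma~\ref{obs}.

Both parts of the theorem follow. \qed

\subsection{}\label{limits}
Proposition~\ref{crit} also yields $3$-connected graphs with $\Delta=0$ at a
simple edge. We first draw some consequences from the assumption $\Delta\ne0$.

Take a sequence as in Proposition~\ref{crit}. After a small perturbation, $\Phi$,
$u$ and all $x_f$ are nonzero along it. The $x_f$ are bounded, and
$\partial_f\Phi/G\to0$. Euler's identity gives
$\sum x_f\partial_f\Phi=(\deg F)\Phi+uG$, and $\deg F>0$, so
$\eta=-\Phi/G\to0$.

Set $t_e=1/u$, and define a symmetric product on linear forms on $Z(\Gamma)$ by
$\lambda\cdot\lambda'=\eta\,\lambda^TM_\Gamma^{-1}\lambda'$. Write $\approx$ if
a difference tends to $0$ along the sequence. For every edge $f$ of $N$, every
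circulation $z$ on $N$ and every path $\pi$ from $a$ to $b$, we have
\begin{equation}\label{rel}
w_f\cdot w_f\approx0,\qquad v(z)\cdot\lambda=\eta\,\lambda(z),\qquad
w_e\cdot v(\pi)\approx0,\qquad v(\pi)\cdot v(\pi)\approx1.
\end{equation}
Indeed, $w_f^TM_\Gamma^{-1}w_f=\partial_f\Phi/\Phi$ and $v(z)=M_\Gamma z$, which
gives the first two relations. For the others, use
$v(\pi)=M_\Gamma(\pi+e)-t_ew_e$ and $w_e^TM_\Gamma^{-1}w_e=F/\Psi_\Gamma$.
These give $w_e\cdot v(\pi)=\eta G/\Psi_\Gamma=-u$ and
$v(\pi)\cdot v(\pi)=\eta\ell+1$.

For each vertex $c$ choose a path $\gamma_c$ in $N$ from $b$ to $c$, and let
$p(c)=v(\gamma_c)$. For an edge $f$ of $N$ from $c$ to $c'$, put
$J_f=w_f\cdot p(c)$. Since $p(c')-p(c)-x_fw_f$ is of the form $v(z)$,
\eqref{rel} gives
\[
J_f\approx w_f\cdot p(c'),\qquad p(c')\cdot p(c')-p(c)\cdot p(c)\approx2x_fJ_f.
\]
We conclude the following.
\begin{enumerate}
\item[(J1)] $J_f\approx0$ for the edges at $b$, because $p(b)=0$.
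\item[(J2)] The signed sum of the $J_f$ at each vertex is $\approx0$. This holds
because the signed sum of the $w_f$ in $\Gamma$ is zero, and
$w_e\cdot p(a)\approx0$.
\item[(J3)] No path from $b$ to $a$ has $J_f\approx0$ on all its edges, because
$p(a)\cdot p(a)\approx1$.
\end{enumerate}

\begin{prop}\label{triv}
Let $N_b$ be obtained from $N$ by deleting the edges at $b$ and the edges at all
trivalent neighbors $c\ne a$ of $b$. If $N$ contains a path from $a$ to $b$ none
of whose edges lies on a cycle of $N_b$, then $\Delta=0$. In particular this
holds if $a$ and $b$ have a trivalent common neighbor.
\end{prop}

\begin{proof}
Suppose that $\Delta\ne0$. Let $c\ne a$ be trivalent and joined to $b$ by $g$.
The three forms $w_f$ at $c$ have signed sum zero and squares $\approx0$, so
their mutual products are $\approx0$. Hence
$J_f\approx\pm x_g\,w_f\cdot w_g\approx0$ for the edges at $c$. With (J1), this
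gives $J_f\approx0$ outside $N_b$. By (J2) the same holds on the bridges of
$N_b$, contradicting (J3).
\end{proof}

\begin{example}
In a wheel with at least four spokes, \eqref{dc} and \eqref{dbl} hold at the
spokes, by Proposition~\ref{triv}. They fail at a rim edge $ab$: the triangles of
$N$ through $a$ and through $b$ have no common edge, so Lemma~\ref{flows}
applies. This matches the pattern found for Condition~I in \cite{KMY}, where
that condition is also verified in the presence of a trivalent common neighbor.
\end{example}

\begin{example}\label{noI}
Let $\Gamma$ have vertices $a,b,c,c_1,c_2$, with single edges
\[
e=ab,\quad ac,\quad bc_1,\quad bc_2,\quad cc_1,\quad cc_2,
\]
and triple edges $bc$, $ac_1$, $ac_2$. We show that $\Delta=0$, although
Condition~I fails.

\emph{The correction vanishes.} Suppose not, and use \S\ref{limits}. Fix $i$.
Orient the edge $f=bc_i$ and the three edges $k_1,k_2,k_3$ joining $a$ to $c_i$
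towards $c_i$. Orient $g=c_ic$ away from $c_i$. Put
\[
\omega=\sum_rw_{k_r},\qquad\rho=x_{k_1}w_{k_1},\qquad y=\sum_r1/x_{k_r},
\]
so that $w_g=w_f+\omega$. The forms $\lambda=w_f$ and $\lambda=\omega$ vanish on
the cycles $k_r-k_1$. By \eqref{rel}, they therefore satisfy
$\omega\cdot\lambda=y\,\rho\cdot\lambda$ exactly. Hence
\[
0\approx w_g\cdot w_g-w_f\cdot w_f=y\,(2\rho\cdot w_f+\rho\cdot\omega).
\]
Here $\rho\cdot\omega\approx\sum_rx_{k_r}w_{k_r}\cdot w_{k_r}\approx0$. The path
$k_1-f$ gives $1\approx-2x_f\,\rho\cdot w_f$, so $\rho\cdot w_f$ is bounded away
from zero. It follows that $\omega\cdot w_f=y\,\rho\cdot w_f\approx0$, and so
$J_g\approx x_f\,w_g\cdot w_f\approx0$.

This holds for both edges $c_ic$. By (J1) and by (J2) at $c$, also
$J_{ac}\approx0$. The path $b,c,a$ now contradicts (J3).

\emph{Condition~I fails.} The graph $N$ is $2$-connected and
$5$-edge-connected. By the main theorem of \cite{DSW}, $2$-connectedness implies
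that the submaximal minors of $M(x)$ generate an ideal of codimension $3$. In
this situation, by J\'ozefiak's resolution \cite{Jo}, every quadratic form $S$
over $\Cbb[x]$ with $\tr(\adj(M)S)=0$ is a combination of multiples of the
linear forms $v(z)=Mz$, for $z\in Z(N)$.

Assume Condition~I. By \eqref{adj} and Euler's identity, this applies to some
$S=v^2-\sum q_f(x)w_f^2$. So $v^2$ lies in the bihomogeneous ideal $I$ of
$\Cbb[x]\otimes\operatorname{Sym}Z(N)^*$ generated by the $w_f^2$ and the
$v(z)$. We construct a linear functional $T$ in bidegree $(2,2)$ which vanishes
on $I$ but not on $v^2$.

Orient the edges of $N$ away from $a$ and towards $b$. For each edge $f$ at $a$,
choose a cycle $\zeta^f$ which traverses $f$ positively and avoids $b$. For each
edge $g$ at $b$, choose $\zeta^g$ likewise, avoiding $a$. Two circulations
$z,z'$ define a functional $z*z'$ on quadratic forms, by
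$\lambda\lambda'\mapsto\lambda(z)\lambda'(z')+\lambda(z')\lambda'(z)$.

The functional $\zeta^f*\zeta^g$ vanishes on $w_f^2$ and $w_g^2$. The graph
$N\sm\{f,g\}$ is $3$-edge-connected, so its series classes are single edges. By
Lemma~\ref{series}(a), we can add multiples of functionals $z*z'$, with $z,z'$
cycles of this graph, to obtain a functional $T_{fg}$ vanishing on the squares
of all edge coordinates. It still satisfies
\[
T_{fg}(w_f\lambda)=\lambda(\zeta^g),\qquad T_{fg}(w_g\lambda)=\lambda(\zeta^f).
\]
Define $T(x_fx_g\theta)=T_{fg}(\theta)$ for $f$ at $a$ and $g$ at $b$, and let
$T$ vanish on terms with any other monomial in $x$. Then $T$ vanishes on the
multiples of the squares of the edge coordinates. For $g$ at $b$,
\[
T\bigl(x_g\lambda\,v(z)\bigr)=\lambda(\zeta^g)\sum_{f\text{ at }a}z_f=0.
\]
The same holds with $a$ and $b$ interchanged, and trivially for the remaining
variables. So $T$ vanishes on $I$. But if $f$ and $g$ are the first and last
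edges of $\pi$, then $T(v^2)=2\,T_{fg}(w_fw_g)=2$. Hence Condition~I fails.
\end{example}

\end{document}
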